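\documentclass[a4paper,fleqn,usenatbib]{mnras}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dd}{{\rm d}}
\newcommand{\FC}{{\rm F}}
\newcommand{\NC}{{\rm N}}
\newcommand{\dE}{\delta_{\rm E}}

\title[Exact bounds for clustering DBI dark energy]{Structure formation in clustering DBI dark energy: exact orderings and optimal bounds for an arbitrary equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\pubyear{2026}

\begin{document}
\maketitle

\begin{abstract}
Numerical studies of Dirac-Born-Infeld (DBI) and other dark energy models suggest that clustering brings spherical collapse closer to $\Lambda$CDM. We determine analytically how far this is true, for all parameters of the constant sound speed DBI model and for an arbitrary equation of state $\omega_d(a)$. For $\omega_d>-1$, we prove that the initial amplitude needed for collapse at a given redshift is smallest in $\Lambda$CDM, intermediate for clustering dark energy and largest for homogeneous dark energy. The ratio of the last two amplitudes is monotonic in time. For homogeneous dark energy with $\omega_1\le\omega_d(a)\le\omega_2<0$, the linear threshold $\delta_c$, the turn-around overdensity and the virial overdensity lie between their values for constant $\omega_1$ and $\omega_2$ at the same $\Omega_m$. For clustering dark energy with non-positive pressure, $3/2<\delta_c\le\frac{3}{20}(12\pi)^{2/3}$. Both sets of bounds are optimal. We also obtain the first-order response of $\delta_c$ to any dark energy history in closed form. It shows that the numerical trend in $\delta_c$ is not general: in some DBI models clustering makes the deviation from $\Lambda$CDM about $2.6$ times larger. Finally, we prove that, for equal peak heights today, the ratio of massive halo abundances in homogeneous and clustering models increases with both mass and redshift whenever $\omega_d>-1$.
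\end{abstract}

\section{Introduction}
\label{sec:intro}

Type Ia supernovae showed that the cosmic expansion is accelerating \citep{Riess1998,Perlmutter1999}. In general relativity this calls for a dark energy (DE) component. The cosmological constant is the simplest choice, but recent baryon acoustic oscillation data \citep{DESI2025} have renewed interest in dynamical models such as quintessence \citep{Caldwell1998} and $k$-essence \citep{Armendariz2000}.

The growth of structure tests these models beyond the expansion history. Its non-linear stage is usually described by the spherical collapse model (SCM) of \citet{Gunn1972}, which supplies the threshold entering the halo mass function \citep{Press1974,Sheth1999}. A top-hat keeps its shape in two limits. Well inside the sound horizon, DE is non-clustering (NCL) \citep{Wang1998,Pace2010}. For negligible sound speed, it falls with the dark matter (DM) and is fully clustering (FCL) \citep{Abramo2009,Creminelli2010,Batista2013,Batista2017}. Intermediate sound speeds have been treated numerically \citep{Basse2011,Hassani2019,Batista2023,Gao2026a,Gao2026b}; see \citet{Batista2022} for a review.

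The Dirac-Born-Infeld (DBI) field \citep{Silverstein2004} is a string-motivated example with a subluminal sound speed. \citet{Fahimi2018} integrated the SCM for six DBI models with constant sound speed. They found that the growth factor normalized today is lower for FCL than for NCL, that the collapse parameters of FCL are nearer to $\Lambda$CDM, and that the two halo abundances differ most at high mass and redshift. \citet{Rezazadeh2020} allowed the sound speed to vary, and \citet{Ganguly2026} constrained a tachyonic DBI model with background and linear growth data. A shift towards $\Lambda$CDM has also been seen for other equations of state \citep{Batista2013,Heneka2018}. These comparisons rest on numerical solutions for chosen backgrounds. To our knowledge, it has not been established which of the non-linear trends are general, or what values the collapse parameters can take.

In this paper, we address both questions for an arbitrary expansion history. The main results are the orderings (\ref{order}) and (\ref{order2}), the optimal bounds (\ref{bracket}) and (\ref{Fbounds}), and the counterexample (\ref{counter}). Only the counterexample uses an expansion in the DE density, and no numerical integration is involved.

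Section \ref{sec:bg} treats the background and Sec. \ref{sec:lin} the linear perturbations. Section \ref{sec:scm} contains the non-linear results and their consequences for the mass function. We conclude in Sec. \ref{sec:concl}.

\section{Background cosmology in DBI model}
\label{sec:bg}

We consider a flat expanding Universe with pressureless matter and DE,
\begin{equation}
H^2=\frac{8\pi G}{3}(\rho_m+\rho_d),\qquad \dot H=-4\pi G(\rho_m+\rho_d+p_d),
\label{fried}
\end{equation}
where $\rho_m\propto a^{-3}$, $\omega_d=p_d/\rho_d$ and $a(t_0)=1$. We call the background \emph{admissible} if $\rho_d>0$, $\dot H<0$, $\omega_d$ is continuous, and
\begin{equation}
\Omega_d,\ \omega_d\Omega_d=O(a^\alpha)\quad\hbox{as }a\to0,\ \hbox{for some }\alpha>0.
\label{adm}
\end{equation}
Admissibility is assumed throughout. It allows phantom crossing, and the condition $\dot H<0$ is not needed for NCL. Comparisons with $\Lambda$CDM are made at equal $H_0$ and $\Omega_{m_0}$, and at $z\ge0$.

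A homogeneous DBI field has the Lagrangian $f^{-1}(1-c_s)-V(\phi)$, where $f(\phi)$ is the warp factor and $c_s=(1-f\dot\phi^2)^{1/2}$. Hence $\rho_d+p_d=\dot\phi^2/c_s$. Following \citet{Fahimi2018}, we take $f=f_0\phi^{-4}$, constant $c_s\in(0,1)$ and $\dot\phi<0$. Then $1/\phi$ is linear in time and vanishes at some $t_s<t_0$, so that
\begin{equation}
\rho_d+p_d=\frac{f_0}{c_s(1-c_s^2)\,(t-t_s)^4}>0.
\label{dbi}
\end{equation}
In particular, $\rho_d$ grows towards the past and is positive there.

Suppose that $a>0$ on all of $(t_s,t_0]$. The first of Eqs. (\ref{fried}) gives $a^{3/2}\ge\frac32\Omega_{m_0}^{1/2}H_0(t-t_s)$. The second, with Eq. (\ref{dbi}), makes $-\ln a$ diverge at least as fast as $(t-t_s)^{-2}$. These statements are incompatible. Thus $a$ vanishes at a time later than $t_s$, which we call $t=0$, and we write $t_s=-\tau<0$. It follows that $\rho_d+p_d$ is bounded and $\rho_d=O(|\ln a|)$.

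Therefore, for all $f_0>0$, $\phi(t_0)>0$ and $c_s,\Omega_{m_0}\in(0,1)$, the DBI model is admissible and has $\omega_d>-1$.

\section{Linear perturbation theory}
\label{sec:lin}

Let $\theta$ be the comoving divergence of the peculiar velocity, and define
\begin{align}
&u=-\frac{\theta}{3a},\qquad g=\frac{4\pi G}{3}(\rho_m\delta_m+\rho_d\delta_d),\nonumber\\
&b=4\pi G\,[\rho_m+\kappa(\rho_d+p_d)].
\end{align}
Here $\kappa=0$ for NCL and $\kappa=1$ for FCL, which we label N and F. Intermediate values of $\kappa$ will serve to interpolate between them. In all cases $b>0$. The linear Pseudo-Newtonian equations \citep{Abramo2009} become
\begin{equation}
\dot\delta_m=3u,\qquad \dot u=-2Hu+g,\qquad \dot g=-3Hg+bu.
\label{lin}
\end{equation}
We write the growing mode as $\delta_m=AD(a)$, with $D/a\to1$ at early times. Thus $A>0$ is the initial amplitude.

For FCL we have $b=-\dot H$. Then $a^2(g+Hu)$ is constant, and equals $\frac56\Omega_{m_0}H_0^2A$. Since $\dd(a^3u)/\dd t=a^3(g+Hu)$,
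\begin{equation}
D_\FC=\frac52\Omega_{m_0}H_0^2\int_0^I\frac{I\,\dd I}{a^4},\qquad I(a)=\int_0^a\frac{\dd a}{H}.
\label{DF}
\end{equation}
This is a form of the integral solution of \citet{Sefusatti2011}. Equations (\ref{lin}) also give
\begin{equation}
\frac{\dd}{\dd t}\left[a^5(g_\FC u_\NC-g_\NC u_\FC)\right]=a^5(b_\FC-b_\NC)u_\FC u_\NC ,
\end{equation}
and the bracket vanishes at $t=0$. For $\omega_d>-1$, the ratio $u_\FC/u_\NC$ therefore increases, and so does $D_\FC/D_\NC$. In that case we also have $H>H_\Lambda$ for $a<1$.

We conclude that for $\omega_d>-1$, (i) $D_\NC<D_\FC<D_\Lambda$, and (ii) at every $z>0$ the normalized growth factor $D(a)/D(1)$ is lower for FCL than for NCL. Point (ii) is the linear finding of \citet{Fahimi2018}. It holds because clustering makes the growth faster.

We will repeatedly use the positivity of cooperative systems \citep{Kamke1932}, in the following form.

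\smallskip
\noindent\textbf{(P)} Let a two-component vector obey $\dd Y/\dd N\ge\mathsf M(N)Y$, componentwise, where the off-diagonal entries of $\mathsf M$ are non-negative. Then the propagator $\mathsf G$ of $\mathsf M$ has non-negative entries, and $Y(N)\ge\mathsf G(N,N_i)Y(N_i)$. Suppose also that $\mathsf M-\mathsf M_0$ is integrable at $-\infty$, where $\mathsf M_0$ is constant with distinct real eigenvalues, the larger being $\lambda_0$. Gronwall's inequality gives $\mathsf G=O(e^{\lambda_0(N-N_i)})$. Letting $N_i\to-\infty$, we see that $Y=o(e^{\lambda_0N})$ implies $Y\ge0$.

\section{Spherical collapse in the DBI model}
\label{sec:scm}

Consider a top-hat of radius $R=ax$, normalized so that $x\to1$ at early times. Then $1+\delta_m=x^{-3}$ and $u=-\dot x/x$. For FCL, the interior DE density $\rho_d^{\rm in}$ obeys $\dot\rho_d^{\rm in}=-3(\dot R/R)(\rho_d^{\rm in}+p_d)$ \citep{Creminelli2010}. For NCL it equals $\rho_d$. In both cases $\ddot R/R=\ddot a/a-g$, and hence
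\begin{equation}
\dot u=u^2-2Hu+g,\qquad \dot g=3(u-H)g+bu.
\label{ug}
\end{equation}
These are equivalent to the SCM equations of \citet{Fahimi2018}. In terms of $E=g-u^2/2$, they read
\begin{align}
\dot u&=-2Hu+E+\tfrac32u^2,\nonumber\\
\dot E&=-3HE+bu+2uE+\tfrac12Hu^2 .
\label{uE}
\end{align}

We first record how the growing mode depends on $A$. Put $Y=(u/H,E/H^2)$ and $N=\ln a$. By Eq. (\ref{adm}), the linear part of Eqs. (\ref{uE}) is of type (P), with limiting eigenvalues $1$ and $-3/2$. The growing mode solves
\begin{equation}
Y=AY_{\rm L}+\int_{-\infty}^N\mathsf G(N,N')\,\mathcal Q(Y)\,\dd N',
\end{equation}
where $Y_{\rm L}>0$ is the linear mode and $\mathcal Q$ is quadratic with non-negative coefficients. At small $a$ this map is a contraction for $Y/a$. The solution is therefore unique, and smooth in $A$ and $\kappa$.

The iterates starting from zero are polynomials in $A$ with non-negative coefficients. They increase and are bounded by the solution, so they converge to it for as long as it exists. Thus $u$ and $E$ are power series in $A$ with non-negative coefficients. In particular $\ln u$ is convex in $\ln A$, and
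\begin{equation}
u,\ E,\ g\ \hbox{ and }\ \mu\equiv\frac{\partial\ln u}{\partial\ln A}\ge1\quad\hbox{increase with }A.
\label{mono}
\end{equation}

Next, Eqs. (\ref{ug}) imply
\begin{equation}
\frac{\dd (a^2\dot x)}{\dd t}=-a^2xg,\qquad \frac{\dd(R^3g)}{\dd t}=-\frac{a^3b}{3}\frac{\dd x^3}{\dd t}.
\label{mass}
\end{equation}
So $R^3g$ is positive, increasing and bounded on finite time intervals, and the solution continues until $x=0$. Near this collapse time $t_c$ the motion is Keplerian, with $x\propto(t_c-t)^{2/3}$ and $\dot x\propto(t_c-t)^{-1/3}$. For two solutions on the same background, define
\begin{equation}
W=a^2x_1x_2(u_1-u_2),\qquad \dot W=a^2x_1x_2(g_1-g_2).
\label{W}
\end{equation}
This Wronskian vanishes at $t=0$, at a common turn-around ($u=H$) and at a common collapse.

By Eqs. (\ref{mono}) and (\ref{W}), $t_c$ decreases strictly with $A$. It is continuous in $A$, because $\dot u\ge u^2-2Hu$ forces prompt collapse once $u$ is large. Hence exactly one amplitude $A_c(t)$ collapses at a given time $t$, and $u(t)$ runs from $0$ to $\infty$ as $A$ runs from $0$ to $A_c(t)$.

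The spherical collapse parameters are
\begin{equation}
\delta_c=A_cD(a_c),\qquad \zeta=x^{-3}(t_{\rm ta}),\qquad \Delta_{\rm vir}=(a_c/R_{\rm vir})^3 .
\end{equation}
We regard $\delta_c$ and $\Delta_{\rm vir}$ as functions of the collapse epoch, and $\zeta$ as a function of the turn-around epoch. We take $R_{\rm vir}$ to be half the maximum radius. Any other fixed fraction gives the same inequalities.

\subsection{Comparison of clustering and homogeneous models}
\label{sec:comp}

For FCL, Eqs. (\ref{uE}) conserve
\begin{equation}
K=2R^2(E+Hu)=\tfrac53\Omega_{m_0}H_0^2A,
\end{equation}
which is the curvature of the separate universe of \citet{Creminelli2010}. Eliminating $E$ and putting $y=x^{3/2}$, we find
\begin{equation}
\frac{\dd(a^3\dot y)}{\dd t}=-\frac{3K}{4}\,a\,y^{-1/3},
\label{yeq}
\end{equation}
or equivalently
\begin{equation}
1-y(a)=\frac{3K}{4}\int_0^a\frac{\dd a_1}{a_1^4H(a_1)}\int_0^{a_1}\frac{y^{-1/3}(a_2)\,\dd a_2}{H(a_2)}.
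\label{yint}
\end{equation}
These equations also hold in $\Lambda$CDM.

In the rest of this subsection we assume $\omega_d>-1$, so that $H>H_\Lambda$. Iterating Eq. (\ref{yint}) from $y=1$ gives $y_\Lambda\le y_\FC$ at equal $A$. Inserting this back shows that $y_\FC-y_\Lambda$ is strictly increasing. The $\Lambda$CDM sphere thus collapses at a smaller $a$, and $A_c^\Lambda<A_c^\FC$.

To compare FCL with NCL, we vary $\kappa$ on a fixed background. A first variation of Eqs. (\ref{ug}) obeys
\begin{align}
&\dd(R^2\delta u)/\dd t=R^2\delta g,\nonumber\\
&\dd(R^3\delta g)/\dd t=R^3\left[(3g+b)\delta u+u\,\delta b\right].
\end{align}
Define $\chi=R^{5/2}\partial u/\partial\ln A>0$ and $\psi=R^{5/2}\partial u/\partial\kappa$. Eliminating $\delta g$, we obtain
\begin{equation}
\ddot\chi=\mathcal V\chi,\qquad \ddot\psi=\mathcal V\psi+4\pi G(\rho_d+p_d)\,\chi/\mu,
\label{chi}
\end{equation}
where
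\begin{align}
\mathcal V&=3g+b+\frac{\ddot R}{2R}-\frac{\dot R^2}{4R^2}\nonumber\\
&=\frac52E+u^2+\frac12Hu+b+\frac{\ddot a}{2a}-\frac{H^2}{4}.
\end{align}
The second form and Eq. (\ref{mono}) show that $\mathcal V$ increases with $A$. This is the key property.

At early times $\chi\propto t^{4/3}$ and $\psi/\chi\to0$, so the Wronskians of these functions vanish at $t=0$. For $A_1>A_2$ it follows that
\begin{equation}
\chi_2\dot\chi_1-\chi_1\dot\chi_2=\int_0^t(\mathcal V_1-\mathcal V_2)\chi_1\chi_2\,\dd t\ge0 .
\end{equation}
Thus $\dot\chi/\chi$ increases with $A$. Since $\mu$ does too, the positive kernel
\begin{equation}
\mathcal K(t_1,t_2)=\frac{4\pi G(\rho_d+p_d)(t_1)}{\mu(t_1)}\,\frac{\chi^2(t_1)}{\chi^2(t_2)},\qquad t_1<t_2,
\end{equation}
decreases with $A$. Variation of constants in Eqs. (\ref{chi}) gives
\begin{equation}
\frac{\psi(t)}{\chi(t)}=\int_0^t\dd t_2\int_0^{t_2}\dd t_1\,\mathcal K(t_1,t_2).
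\label{psichi}
\end{equation}

Now fix $t_c$, and choose $A(\kappa)$ so that $u(t_c)$ has a prescribed finite value. Then $\dd\ln A/\dd\kappa=-\psi(t_c)/\chi(t_c)$. We integrate over $\kappa$ and send the prescribed value to infinity, so that $A$ increases to $A_c$. The kernel is dominated by its limit at $A\to0$, where Eq. (\ref{psichi}) equals $\partial\ln\dot D/\partial\kappa$ and is finite. We reach the exact identity
\begin{equation}
\ln\frac{A_c^\NC}{A_c^\FC}=\int_0^1\dd\kappa\int_0^{t_c}\dd t_2\int_0^{t_2}\dd t_1\;\mathcal K\Big|_{A=A_c(t_c;\kappa)} .
\label{identity}
\end{equation}
The right-hand side is positive, and is at most $\ln(\dot D_\FC/\dot D_\NC)$. When $t_c$ increases, the domain of integration grows. The integrand also grows, because $A_c$ falls.

We can compare entire trajectories as well. Let the FCL and NCL spheres both collapse, or both turn around, at a time $t_e$. Form $W$ with $1=\FC$ and $2=\NC$, and suppose that $W(t_1)\ge0$ for some $0<t_1<t_e$. The maximum of $W$ on $[0,t_1]$ is then attained at some $t_2>0$, where $W\ge0$ and $\dot W\ge0$. So $\hat u=u_\FC-u_\NC$ and $\hat g=g_\FC-g_\NC$ are non-negative at $t_2$. They obey
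\begin{align}
\dd\hat u/\dd t&=(u_\FC+u_\NC-2H)\hat u+\hat g,\nonumber\\
\dd\hat g/\dd t&=(3g_\NC+b_\NC)\hat u+3(u_\FC-H)\hat g+(b_\FC-b_\NC)u_\FC .
\end{align}
The last term is positive, so (P) gives $\hat g>0$ after $t_2$. This contradicts $W(t_e)=0$. Hence $u_\FC<u_\NC$ on $(0,t_e)$, and $R_\FC/R_\NC$ increases from unity.

We have thus proved the following for every admissible model with $\omega_d>-1$.

(i) The collapse amplitudes satisfy
\begin{equation}
A_c^\Lambda<A_c^\FC<A_c^\NC ,
\label{order}
\end{equation}
and $A_c^\NC/A_c^\FC$ is a strictly increasing function of the collapse time.

(ii) The linear thresholds satisfy
\begin{equation}
\frac{\dot D_\NC/D_\NC}{\dot D_\FC/D_\FC}\le\frac{\delta_c^\FC}{\delta_c^\NC}<\frac{D_\FC}{D_\NC}.
\label{dcratio}
\end{equation}

(iii) At equal collapse redshift, the expansion rate $\dot R/R$ of the FCL sphere is larger at all times, and its turn-around is later. Moreover,
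\begin{equation}
\Delta_{\rm vir}^\FC(z_c)<\Delta_{\rm vir}^\NC(z_c),\qquad \zeta^\FC(z_{\rm ta})<\zeta^\NC(z_{\rm ta}).
\label{order2}
\end{equation}

\subsection{Spherical collapse parameters}
\label{sec:param}

We now drop the assumption $\omega_d>-1$ and compare different backgrounds. For NCL, introduce the time $\dd\xi=\Omega_m^{1/2}H\,\dd t$, denoted by a prime, and put $\beta=1/(2\Omega_m^{1/2})$ and $\Gamma=D'/D$. Then
\begin{align}
&x''+\beta x'=-\tfrac12(x^{-2}-x),\label{xxi}\\
&\Gamma'=\tfrac32-\Gamma^2-\beta\Gamma,\qquad \beta'=-3\omega_d\left(\beta^2-\tfrac14\right),\label{Gam}
\end{align}
with $\beta\to1/2$ and $\Gamma\to1$ as $\xi\to-\infty$.

Next take the linear contrast $\delta=AD$ as the time variable, as in \citet{Nusser1998}. Equations (\ref{xxi}) and (\ref{yeq}) both take the form
\begin{equation}
\frac{\dd Z}{\dd\delta}=-v,\qquad \delta\frac{\dd v}{\dd\delta}=B\,(\Psi-v),
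\label{relax}
\end{equation}
where
\begin{align}
&\hbox{NCL:}&&Z=x,&&\Psi=\frac{x^{-2}-x}{3\delta},&&B=\frac{3}{2\Gamma^2},\\
&\hbox{FCL:}&&Z=y,&&\Psi=\tfrac12y^{-1/3},&&B=\frac{\dd\ln I}{\dd\ln D}.
\end{align}
At $\delta=0$ we have $Z=1$ and $v=\Psi$, with $(v,B)=(\frac13,\frac32)$ for NCL and $(\frac12,\frac52)$ for FCL. The background enters only through $B$.

Put $q=(1-Z)/\delta$. In either case, $\Psi(q,\delta)$ is a power series with non-negative coefficients. The quantities $P=\Psi-v$ and $Q=v-q$ vanish at $\delta=0$ and obey
\begin{equation}
\frac{\dd P}{\dd\ln\delta}=-BP+\Psi_{,q}Q+\delta\,\Psi_{,\delta},\qquad \frac{\dd Q}{\dd\ln\delta}=BP-Q .
\end{equation}
Here (P) applies with $\lambda_0\le0$ and a positive source. Hence
\begin{equation}
v<\Psi,\qquad \dd v/\dd\delta>0.
\label{vPsi}
\end{equation}

For two functions $B_1\ge B_2$, the differences $\hat q=q_1-q_2$ and $\hat v=v_1-v_2$ vanish at $\delta=0$ and obey
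\begin{equation}
\frac{\dd\hat q}{\dd\ln\delta}=\hat v-\hat q,\qquad
\frac{\dd\hat v}{\dd\ln\delta}=B_1(\bar\Psi_{,q}\hat q-\hat v)+(B_1-B_2)P_2,
\end{equation}
where $\bar\Psi_{,q}\ge0$ is a mean value. Again $\lambda_0\le0$, so $v_1\ge v_2$ and $Z_1\le Z_2$.

Choose the amplitudes so that $\delta=\delta_{c,2}$ at the chosen epoch in each model. Sphere 1 then collapses no later than that epoch. Therefore, within either class,
\begin{equation}
B_1\ge B_2\ \hbox{ at equal }D/D(a_c)\quad\Longrightarrow\quad\delta_{c,1}\le\delta_{c,2}.
\label{comp}
\end{equation}
The conclusion is strict if $B_1>B_2$, since $Z_2-Z_1$ is then strictly increasing.

\subsubsection{Non-clustering dark energy}

Let a star denote the NCL model with constant $\omega_*<0$. Suppose that $\omega_d\ge\omega_*$ up to the epoch considered, and that $\Omega_m\le\Omega_{m*}$ at that epoch. Shift $\xi$ so that the epoch is $\xi_e$ in both models. Integrating the equation for $\beta$ backwards gives $\beta\ge\beta_*$ for $\xi\le\xi_e$. Since
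\begin{equation}
(\Gamma_*-\Gamma)'=-(\Gamma_*+\Gamma+\beta)(\Gamma_*-\Gamma)+(\beta-\beta_*)\Gamma_*,
\end{equation}
we get $\Gamma\le\Gamma_*$ at equal $\xi$. Comparison with $\beta=1/2$ likewise gives $0<\Gamma<1$. To use Eq. (\ref{comp}), however, we need an inequality at equal $D/D(a_c)$.

Differentiating the first of Eqs. (\ref{Gam}) and using $\beta_*'>0$ shows that $\Gamma_*'<0$. Also $\Gamma_*\to0$ in the future, since both $\beta_*$ and $\int\beta_*\dd\xi=\frac12\ln a$ diverge. Hence $\Gamma_*=\Phi(\beta_*)$, where $\Phi$ is a decreasing diffeomorphism from $(\frac12,\infty)$ to $(0,1)$.

Apply the preceding comparison at each earlier epoch, with the reference model shifted to have $\beta_*=\beta$ there. This gives $\Gamma\le\Phi(\beta)$ throughout, and so
\begin{equation}
\frac{\dd\Gamma}{\dd\ln D}=\frac{3}{2\Gamma}-\Gamma-\beta\ \ge\ \frac{3}{2\Gamma}-\Gamma-\Phi^{-1}(\Gamma).
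\end{equation}
The reference model obeys this autonomous relation with equality. Integrating backwards from the collapse epoch, where $\Gamma\le\Gamma_*$, we find $\Gamma\le\Gamma_*$ at equal $D/D(a_c)$. Equation (\ref{comp}) yields $\delta_c\le\delta_{c*}$.

For the other parameters, let both spheres collapse, or both turn around, at $\xi_e$. Since $x'<0$, Eq. (\ref{xxi}) shows that $\hat x=x-x_*$ obeys
\begin{equation}
\hat x''+\beta_*\hat x'\ge\gamma(\xi)\,\hat x,\qquad \gamma>0 .
\end{equation}
So $\hat x$ has no positive interior maximum. It vanishes at $-\infty$ and at collapse. At turn-around $x'=-2\beta x$, so $\hat x'\le-2\beta_*\hat x$, which excludes a positive maximum at the end point. Thus $x\le x_*$. The radii $R/a(\xi_e)=x\exp(-2\int_\xi^{\xi_e}\beta\,\dd\xi)$ are ordered in the same way.

Reversing both hypotheses reverses every comparison. We arrive at the following results.

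(i) If $\omega_1\le\omega_d(a)\le\omega_2<0$, with constant $\omega_1$ and $\omega_2$, then
\begin{align}
\delta_c(\omega_2,\Omega_m)&\le\delta_c^\NC\le\delta_c(\omega_1,\Omega_m),\nonumber\\
\zeta(\omega_1,\Omega_m)&\le\zeta^\NC\le\zeta(\omega_2,\Omega_m),\label{bracket}\\
\Delta_{\rm vir}(\omega_1,\Omega_m)&\le\Delta_{\rm vir}^\NC\le\Delta_{\rm vir}(\omega_2,\Omega_m).\nonumber
\end{align}
Here $\Omega_m$ is taken at turn-around for $\zeta$ and at collapse otherwise. The constant models attain the bounds, so they are optimal. No restriction is placed on how fast $\omega_d$ varies.

(ii) Every NCL model with $\omega_d\ge-1$, including every DBI model, has $\delta_c\le\delta_c^\Lambda$, $\zeta\ge\zeta^\Lambda$ and $\Delta_{\rm vir}\ge\Delta_{\rm vir}^\Lambda$ at the same redshift. This follows from $\Omega_m(z)\le\Omega_m^\Lambda(z)$. By Eq. (\ref{order2}), clustering always shifts $\zeta$ and $\Delta_{\rm vir}$ in the direction of $\Lambda$CDM, although it may overshoot.

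(iii) The model with $\omega_d=-1/3$ has the collapse dynamics of an open Universe, for which \citep{Lacey1993}
\begin{equation}
\delta_c=\frac32\left[\frac{3\sinh\eta\,(\sinh\eta-\eta)}{(\cosh\eta-1)^2}-2\right]\left[1+\left(\frac{2\pi}{\sinh\eta-\eta}\right)^{2/3}\right]
\label{open}
\end{equation}
with $\cosh\eta=2/\Omega_m-1$. At $\Omega_m=0.27$, every history with $-1\le\omega_d\le-1/3$ therefore has $\delta_c^\NC$ between $1.648$ and the $\Lambda$CDM value, which is about $1.675$ \citep{Kitayama1996}.

\subsubsection{Clustering dark energy}

For FCL, the inequality $v<\Psi$ reads $-\dd y^{4/3}/\dd\delta<2/3$. Hence $\delta_c>3/2$. For upper bounds, we use Eq. (\ref{DF}) to write
\begin{equation}
B=\frac{a^4}{I^2}\int_0^I\frac{I\,\dd I}{a^4}.
\label{BF}
\end{equation}

Since $a$ increases, $B>1/2$. For $B\equiv1/2$, the substitution $\delta=j^2$ turns Eqs. (\ref{relax}) into $\dd^2y/\dd j^2=-y^{-1/3}$, starting from rest. Collapse occurs at
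\begin{equation}
j=\int_0^1\frac{\dd y}{\sqrt{3(1-y^{2/3})}}=\frac{\sqrt3\,\pi}{4}.
\end{equation}

If $p_d\le0$, then $Ha^{3/2}$ is non-decreasing and $I\ge2a/(5H)$. Thus $\dd\ln I/\dd\ln a\le5/2$, and $I^{8/5}/a^4$ is non-increasing. Equation (\ref{BF}) now gives $B\ge5/2$, which is the Einstein-de Sitter (EdS) value. By Eq. (\ref{comp}),
\begin{align}
&\tfrac32<\delta_c^\FC\le\dE\equiv\tfrac{3}{20}(12\pi)^{2/3}\simeq1.686&&\hbox{if }p_d\le0,\label{Fbounds}\\
&\tfrac32<\delta_c^\FC<\tfrac{3}{16}\pi^2\simeq1.851&&\hbox{for any }p_d .
\end{align}

The upper constant in Eq. (\ref{Fbounds}) is the high-redshift limit. The value $3/2$ is familiar from the empty open Universe \citep{Bernardeau1992,Lacey1993}, and we now show that it is optimal for FCL. Equations (\ref{relax}) and (\ref{vPsi}) give
\begin{equation}
1=2y^{1/3}\Psi\le-\frac32\frac{\dd y^{4/3}}{\dd\delta}+\frac{\delta}{B}\frac{\dd\ln v}{\dd\delta}.
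\end{equation}
Suppose that $B\ge B_->1$ for $r\delta_c\le\delta\le\delta_c$, where $0<r<1$. Integrate over the part of this interval on which $v\le B_-$, recalling that $v\ge1/2$. The remaining part has length at most $1/B_-$, because $y\le1$. Hence
\begin{equation}
\delta_c\left[1-r-\frac{\ln(2B_-)}{B_-}\right]\le\frac32+\frac1{B_-}.
\end{equation}
For $\omega_d=-1/3$, at late times $I\propto a^2$, $D\propto\ln a$ and $B\to\infty$. Letting $a_c\to\infty$ and then $r\to0$, we obtain $\delta_c^\FC\to3/2$.

\subsubsection{Response of the linear threshold}

Equation (\ref{dcratio}) does not say which threshold is nearer to $\Lambda$CDM. To decide whether a general rule exists, we expand about EdS to first order in the DE density. The collapse time is differentiable under such perturbations, since the Kepler collision is regularized by $\dd t=R\,\dd\eta$.

In units with $GM=1$, the unperturbed sphere has $R=1-\cos\eta$ and $t=\eta-\sin\eta$, and $H=2/(3t)$. Define
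\begin{equation}
s=\frac{a}{a_c}=\left(\frac{t}{2\pi}\right)^{2/3},\quad T=2\pi-t,\quad U=HR-\dot R .
\end{equation}
Regard the remaining time $T$ as a function of $(R,\dot R,M)$. The equation of motion and dimensional analysis give
\begin{align}
&\dot RT_{,R}-J/R^2=-1,\qquad RT_{,R}=\tfrac32T+\tfrac12\dot RJ,\nonumber\\
&MT_{,M}=-\tfrac12(T+\dot RJ),
\label{Tid}
\end{align}
where $J=\partial T/\partial\dot R$. With $\dot R^2=2/R-1$, we find $J=2R+3\dot RT$.

In terms of $\Pi=a^2\dot x$, Eqs. (\ref{mass}) become
\begin{align}
&\frac{\dd x}{\dd a}=\frac{\Pi}{a^3H},\qquad \frac{\dd\Pi}{\dd a}=-\frac{axg}{H},\qquad R^3g=1-x^3+\epsilon,\nonumber\\
&\dd\epsilon=\kappa(1+\omega_d)\frac{\Omega_d}{\Omega_m}\,\dd(1-x^3).
\end{align}
Thus DE has two effects in each interval $\dd\ln a$. At first order they add, and each is propagated by the EdS dynamics.

First, $H$ is larger by the factor $1+\Omega_d/2$. This displaces $(x,\Pi)$ by $(\dot x,\dot\Pi)\,\delta t$, with $\delta t=-\Omega_d\,\dd\ln a/(2H)$. Equivalently,
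\begin{equation}
\delta R=-U\delta t,\qquad \delta\dot R=-\left(HU+R^{-2}-\tfrac12H^2R\right)\delta t .
\end{equation}
Equations (\ref{Tid}) give $\delta T=-(2\pi/t+HUJ/2)\,\delta t$. The resulting change of $\ln a_c$ is
\begin{equation}
\frac{\delta T}{3\pi}=\left(\frac12+\frac{UJ}{12\pi}\right)\Omega_d\,\dd\ln a .
\end{equation}
The same displacement changes $(D,\dd D/\dd\ln a)$ by $-(\frac12,\frac34)D\,\Omega_d\,\dd\ln a$. Resolving this into the modes $a$ and $a^{-3/2}$, the final $\ln D$ changes by $-(\frac35-\frac1{10}s^{5/2})\Omega_d\,\dd\ln a$.

Second, the mass grows by the fraction $\dd\epsilon$, where $\dd(1-x^3)=(R^2U/t)\,\dd\ln a$. This gives $\delta T=-\frac12(T+\dot RJ)\,\dd\epsilon$. In linear theory $1-x^3$ is replaced by $\delta$, and a step $\dd\epsilon$ changes the final linear contrast by $(\frac35s^{-1}+\frac25s^{3/2}-1)\,\dd\epsilon$.

Collecting the terms, we obtain at first order
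\begin{equation}
\frac{\delta_c}{\dE}-1=\int_0^1\left[k_1+\kappa(1+\omega_d)k_2\right]\Omega_d\,\frac{\dd s}{s},
\label{response}
\end{equation}
with
\begin{align}
k_1&=\frac{UJ}{12\pi}-\frac{1-s^{5/2}}{10},\\
k_2&=\frac35-s+\frac25s^{5/2}-\frac{R^2U(T+\dot RJ)}{6\pi t}.
\end{align}
As a check, $\int_0^1k_1\,\dd s=3/(5\dE)-13/35$, in agreement with the expansion of Eq. (\ref{open}) about $\Omega_m=1$.

For small $s$, put $\delta=\dE s$. Then $x=1-\delta/3-\delta^2/21+\dots$, $R=10x\delta/3$, $H^2R^3=2x^3$ and $U/(HR)=\delta/3+13\delta^2/63+\dots$. These give
\begin{equation}
k_1=-\frac{4\dE}{105}s+O(s^2),\qquad k_2=\left(\frac{73\dE}{105}-1\right)s+O(s^2).
\label{small}
\end{equation}
Both $k_1/s$ and $k_2/s$ are bounded on $(0,1)$.

Now consider DBI models with $\vartheta=\tau/t_c$ fixed and $f_0$ small. At first order, Eq. (\ref{dbi}) and the continuity equation give
\begin{align}
&(1+\omega_d)\Omega_d=c(s)\equiv\frac{\varepsilon s^3}{(s^{3/2}+\vartheta)^4},\nonumber\\
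&\Omega_d=\varepsilon Ls^3+\Omega_1(s),\qquad \Omega_1=3s^3\int_s^\infty c\,\frac{\dd s}{s^4}.
\end{align}
Here $\varepsilon\propto f_0$, and $L>0$ is an integration constant. We take the present to be the time at which $\Omega_m=\Omega_{m_0}$, which fixes $\phi(t_0)$. For small $\varepsilon$ this time is much later than $t_c$. The term $\varepsilon Ls^3$ is then the contribution of the reference $\Lambda$CDM model, up to $o(\varepsilon)$.

Let $C=\int_0^\infty c\,\dd s$, so that $\int_0^\infty\Omega_1\dd s=3C/4$. Apart from a common factor, $c$ and $\Omega_1$ are fixed integrable functions of $s/\vartheta^{2/3}$. We let $\varepsilon\to0$ and then $\vartheta\to0$. By dominated convergence, Eqs. (\ref{response}) and (\ref{small}) give
\begin{equation}
\frac{\delta_c^\NC-\delta_c^\Lambda}{\dE C}\to-\frac{\dE}{35},\qquad
\frac{\delta_c^\FC-\delta_c^\Lambda}{\dE C}\to\frac{2\dE}{3}-1 .
\end{equation}
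We draw two conclusions.

(i) In this limit,
\begin{equation}
\frac{\delta_c^\FC-\delta_c^\Lambda}{\delta_c^\NC-\delta_c^\Lambda}\to-35\left(\frac23-\frac1\dE\right)\simeq-2.58 .
\label{counter}
\end{equation}
So there are constant sound speed DBI models in which, at some high redshift, the FCL threshold is farther from $\Lambda$CDM than the NCL one. These models pass through a phase of positive pressure. They do not contradict the six examples of \citet{Fahimi2018}, but they show that the trend does not extend to the whole family.

(ii) The trend can also fail with negative pressure. Near $s=1$ we have $x^3\simeq(T/2\pi)^2$ and $T+\dot RJ\simeq2T/5$, so $k_2\simeq-\frac{3}{20}(1-s)^2<0$. Take a small DE density with $-1\le\omega_d<0$, where $1+\omega_d$ is non-zero only shortly before collapse. Then $\delta_c^\FC<\delta_c^\NC\le\delta_c^\Lambda$.

\subsection{Mass function and halo number density}
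\label{sec:mf}

Halo abundances depend on $\delta_c$ only through the peak height. Write the rms linear fluctuation as $\sigma(M,z)=S(M)D(z)$, where $S$ is decreasing and has the same shape in all models. Then
\begin{equation}
\nu=\frac{\delta_c(z)}{\sigma(M,z)}=\frac{A_c(z)}{S(M)},
\end{equation}
so the relevant quantity is the amplitude studied in Sec. \ref{sec:comp}. We label halos by their matter mass $M$ and use
\begin{align}
&\frac{\dd n}{\dd\ln M}=\frac{\rho_{m_0}}{M}\left|\frac{\dd\ln S}{\dd\ln M}\right|f_{\rm ST}(\nu),\nonumber\\
&f_{\rm ST}\propto\nu\left[1+(\tilde a\nu^2)^{-p}\right]e^{-\tilde a\nu^2/2},
\end{align}
with $\tilde a=0.707$ and $p=0.3$ \citep{Sheth1999}. The Press-Schechter case is $\tilde a=1$ and $p=0$. The slope
\begin{equation}
\ell(\nu)\equiv-\frac{\dd\ln f_{\rm ST}}{\dd\ln\nu}=\tilde a\nu^2-1+\frac{2p}{1+(\tilde a\nu^2)^p}
\end{equation}
is positive for $\tilde a\nu^2>1$. It also increases there, since $\dd\ell/\dd\ln\nu^2\ge\tilde a\nu^2-p^2/2$. We call a halo massive if $\tilde a\nu^2>1$ in the models compared. For every admissible model with $\omega_d>-1$, we obtain two results.

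(i) At equal primordial amplitude, Eq. (\ref{order}) gives $\nu_\Lambda<\nu_\FC<\nu_\NC$. For massive halos at any $z\ge0$,
\begin{equation}
n_\NC(>M)<n_\FC(>M)<n_\Lambda(>M),
\end{equation}
and the same holds for $\dd n/\dd M$.

(ii) \citet{Fahimi2018} normalize with $\sigma_8\propto\delta_c(z=0)$, which makes $\nu$ the same in all models today. In that case
\begin{equation}
\frac{\nu_\FC}{\nu_\NC}=\frac{(A_c^\NC/A_c^\FC)_{z=0}}{(A_c^\NC/A_c^\FC)_{z}},\qquad
\ln\frac{\dd n_\NC}{\dd n_\FC}=\int_{\nu_\NC}^{\nu_\FC}\ell\,\dd\ln\nu .
\end{equation}
By result (i) of Sec. \ref{sec:comp}, the length of the interval in $\ln\nu$ increases from zero with $z$. It is independent of $M$, while the lower end increases with both $M$ and $z$. For massive halos at $z>0$, the ratio $\dd n_\NC/\dd n_\FC$ therefore exceeds unity and increases strictly with both mass and redshift.

\section{Conclusions}
\label{sec:concl}

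We studied spherical collapse with clustering and homogeneous DE, without choosing a form for $\omega_d(a)$. The constant sound speed DBI model begins in matter domination and has $\omega_d>-1$ for all its parameters. Our results for non-phantom DE therefore cover the whole family.

The collapse parameters behave as follows. (i) For $\omega_d>-1$, the collapse amplitude of FCL lies strictly between those of $\Lambda$CDM and NCL, and $A_c^\NC/A_c^\FC$ grows with time. Clustering also delays turn-around and lowers $\zeta(z_{\rm ta})$ and $\Delta_{\rm vir}(z_c)$. (ii) For NCL, constant equations of state give optimal two-sided bounds on $\delta_c$, $\zeta$ and $\Delta_{\rm vir}$. (iii) For FCL with $p_d\le0$, the optimal bounds are $3/2<\delta_c\le\dE$. (iv) Clustering does not always bring $\delta_c$ nearer to $\Lambda$CDM, even within the DBI family. The inequality that does hold for all $\omega_d>-1$ is Eq. (\ref{dcratio}).

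For massive halos and $\omega_d>-1$, the FCL abundance lies between those of NCL and $\Lambda$CDM at equal primordial amplitude. At equal peak height today, the NCL to FCL ratio increases with mass and redshift. This trend, found numerically by \citet{Fahimi2018}, is thus a general property of non-phantom DE.

These statements concern the top-hat model with a fixed ratio of virial to maximum radius, and they leave the DE contribution out of the halo mass label. They also concern only the two limits of DE clustering. The rest-frame sound speed of the DBI field is $c_s$ \citep{Garriga1999}, so FCL requires a sound horizon much smaller than the collapsing region, and NCL a much larger one. We have not proved corresponding bounds when the two scales are comparable.

\end{document}
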